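# Mapping the Electromagnetic Fields of Heavy-Ion Collisions by Direct Inversion of the Breit-Wheeler Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lepton pairs from two-photon fusion record the electromagnetic fields of colliding nuclei. So far this record has been read by fitting a Woods-Saxon profile, with the impact parameter distribution and final-state effects supplied by models. We show that, in the leading-power external-field description, these inputs can be eliminated. For pairs summed over all event classes, we derive an exact formula for the charge structure factor from which soft-photon radiation cancels to all orders. For ultra-peripheral collisions alone, we derive a second formula that uses two masses and two rapidities, with an error of order $\gamma^{-2}\ln^4\gamma$. Both allow deformed and fluctuating nuclei. For a rigid spherical nucleus they determine the fields at every point. The second also turns ultra-peripheral data into a vacuum baseline for collisions with hadronic overlap.

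## 1 Introduction

Colliding heavy ions carry electromagnetic fields far above the Schwinger scale. Phenomena such as the chiral magnetic effect depend on the strength and shape of these fields, so it is important to measure them. The Breit-Wheeler process, $\gamma\gamma\to l^+l^-$, is a natural tool, because its amplitude contains the product of the two fields at the point where the pair is created.

Brandenburg, Zha and Xu [1] explained how the pair transverse momentum and the $\cos4\phi$ modulation observed by STAR [2] can be used to map the fields. Their map is a fit of a Woods-Saxon radius and skin depth. The method was later developed into a measurement of the charge radius [3]. Such fits rest on three inputs:

- a smooth charge profile of assumed shape;
- a model of the impact parameters selected by the trigger;
- a treatment of final-state effects.

The forward calculation is now well developed. It includes impact parameter dependence and photon polarization [4–8], resummed soft radiation [7,9,10], and recoil and Coulomb corrections [11]. Radiation both broadens the spectrum and generates its own $\cos4\phi$ modulation [9], so it competes with both signals used for mapping. Extractions of photon distributions without a parametrization have recently been proposed [12]. They use other, radiative, processes and divide the data by a calculated reference. To our knowledge, no inversion of the Breit-Wheeler pair distribution that removes the three inputs has been given.

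This paper gives two such inversions. The first uses the lepton angles in the sum of all event classes, and is exact in the framework of Sec. 2. The second uses only ultra-peripheral collisions (UPCs), and becomes exact at high beam energy. Each returns a whole function in place of two parameters, and each measures the radiative smearing as well.

Several ingredients are known. Bessel-weighted ratios were introduced to cancel soft factors in deep-inelastic scattering [13]. The angular symmetry of the radiation used below is visible in the Sudakov factors of Ref. [10]. The locking of photon polarization to momentum was exploited in Ref. [6], and its position-space form, Eq. (12), is the classical relation for isotropic potential fields [14]. The effect of removing overlapping collisions from the two-photon luminosity was studied in Ref. [15]. The new results are the inversion formulas of Sec. 5 and the estimates that support them.

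Section 2 sets out the framework. Sections 3 and 4 derive the required properties of the impact parameter dependence and the polarization. Section 5 performs the inversions, and Sec. 6 discusses their limitations and prospects.

## 2 The $\gamma\gamma\to l^+l^-$ Process

We use the description of Refs. [4,6,7]. The ions move on straight lines with Lorentz factor $\gamma\gg1$, and each supplies one photon. Only the leading power of the photon transverse momenta over the lepton transverse momentum is kept. Throughout, "exact" means exact within this description.

### 2.1 Equivalent Photon Fields

Let $\rho(\boldsymbol\xi)\ge0$ be the rest-frame charge density, normalized to one. It may vary from event to event. The two nuclei are drawn independently from the same rotationally invariant ensemble, whose average is written $\langle\cdots\rangle$. We assume that $\rho$ is uniformly bounded and vanishes for $|\boldsymbol\xi|>R$. The length $R$ is only an upper bound on the nuclear size, and is not fitted.

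A pair of mass $W$ and rapidity $y$ is made from photons of energy $\omega_{1,2}=We^{\pm y}/2$. With $\kappa=\omega/\gamma$, the transverse field at frequency $\omega$, in units of $Ze$, is

$$
\mathbf E(\mathbf x)=\frac1{2\pi}\int d^3\xi\,\rho(\boldsymbol\xi)\,e^{\mp i\kappa\xi_3}\,\frac{\mathbf d}{d^2}\;\kappa d\,K_1(\kappa d),\qquad \mathbf d=\mathbf x-\boldsymbol\xi_\perp . \tag{1}
$$

Its Fourier transform is $-i\mathbf k\,F(\mathbf k,\pm\kappa)/(k^2+\kappa^2)$, where $F$ is the form factor of the configuration.

The quantity to be reconstructed is the charge structure factor

$$
S(t)=\langle|F(\mathbf q)|^2\rangle=\int d^3s\,n(s)\,\frac{\sin(\sqrt t\,s)}{\sqrt t\,s}=1-\frac{r_c^2}{3}\,t+\dots,\qquad t=\mathbf q^2 . \tag{2}
$$

Here $n$ is the probability density for the separation of two charge elements of one nucleus. It vanishes for $s>2R$. The length $r_c\le R$ is the rms radius about the center of charge.

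### 2.2 Kinematics of the $l^+l^-$ Pair

Let $\theta$ be the lepton polar angle in the pair frame and $m$ the lepton mass. Define

$$
\mu=\frac{4m^2}{W^2},\qquad u=\frac1{1-(1-\mu)\cos^2\theta},\qquad \Gamma=\mathrm{diag}(2\mu u-1,\;1).
$$

The first axis of the transverse matrix $\Gamma$ lies along the lepton transverse direction.

For linear photon polarizations $\mathbf e_{1,2}$, the Breit-Wheeler cross section [16], which is the crossed Klein-Nishina formula, reads

$$
\frac{d\sigma}{d\Omega}=\frac{2\alpha_{em}^2\sqrt{1-\mu}}{W^2}\,\Big[u-(\mathbf e_1\cdot\Gamma\mathbf e_2)^2\Big].
$$

The polarization average of the bracket is $\bar\sigma=u-\tfrac14[1+(2\mu u-1)^2]$. This equals $G(\theta)/4$ in the notation of Ref. [1].

The spin-summed product of the amplitude and its conjugate is a bilinear form $\mathcal H$ in the polarization matrices of the two photons. Its coefficients are real, being tree-level Dirac traces without $\gamma_5$. Real symmetric matrices are combinations of projectors $\mathbf e\mathbf e^T$, so for these

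$$
\mathcal H[M_1,M_2]=u\,\mathrm{tr}M_1\,\mathrm{tr}M_2-\mathrm{tr}(M_1\Gamma M_2\Gamma). \tag{3}
$$

At impact parameter $\mathbf b$, the amplitude for pair transverse momentum $\mathbf P$ is the elementary amplitude contracted with

$$
\int d^2x\;e^{-i\mathbf P\cdot\mathbf x}E_1^i(\mathbf x)E_2^j(\mathbf x-\mathbf b).
$$

An event class is specified by a probability $w$, which may depend on $\mathbf b$ and on both configurations. We work with the cosine moment

$$
X_w(\mathbf r)=\int d^2P\,\cos(\mathbf P\cdot\mathbf r)\,\frac{d\sigma_w}{dW\,dy\,d\Omega\,d^2P},
$$

where $\mathbf r$ has length $r$ and azimuth $\phi$ relative to the lepton axis. The convolution theorem gives

$$
X_w(\mathbf r)=\mathcal N\,D(\mathbf r)\,\Big\langle\int d^2b\;w\,I(\mathbf b)\Big\rangle, \tag{4}
$$

$$
I(\mathbf b)=\mathrm{Re}\int d^2x\;\mathcal H[a_1(\mathbf x),a_2(\mathbf x-\mathbf b)],\qquad a^{ik}(\mathbf x)=E^i(\mathbf x+\mathbf r)E^{k*}(\mathbf x).
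$$

The photon energies enter the prefactor only through $\omega_1\omega_2=W^2/4$, so $\mathcal N$ does not depend on $y$.

### 2.3 Final-State Radiation

The factor $D$ in Eq. (4) describes the final state. As in Refs. [7,10], we assume that radiation adds an independent, symmetric kick to $\mathbf P$ and leaves $W$, $y$ and $\theta$ unchanged. Then $D$ is the characteristic function of the kick, and $D(0)=1$.

Soft photons are emitted independently [17], so to all orders

$$
D(\mathbf r)=\exp\!\int d\nu(k)\,[\cos(\mathbf k\cdot\mathbf r)-1],\qquad
d\nu=-\frac{\alpha_{em}}{4\pi^2}\frac{d^3k}{k^0}\Big(\frac{p_+}{p_+\!\cdot k}-\frac{p_-}{p_-\!\cdot k}\Big)^2 . \tag{5}
$$

Here $p_\pm$ are the lepton momenta, and the photon energy is cut off in the pair frame. In that frame $d\nu$ is even in $\mathbf k$ and symmetric about the lepton axis. Two properties follow:

- **(D1)** $D$ is nonzero and independent of $y$.
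- **(D2)** $D$ depends on the angles only through $|\sin\theta\cos\phi|$, the cosine of the angle between $\mathbf r$ and the lepton axis.

The resummed acoplanarity factor of Ref. [10], which is the case $\phi=\pi/2$, is indeed independent of $\theta$. We will use only (D1) and (D2), and never the value of $D$.

## 3 Impact Parameter Dependence

### 3.1 The Sum over Event Classes

The probabilities of all centrality classes and all UPC neutron classes add to one, whatever their individual forms. For $w=1$ the integrals in Eq. (4) separate. Each nucleus then contributes

$$
G^{ik}(\mathbf r)=\Big\langle\int d^2x\,a^{ik}\Big\rangle=-\partial_i\partial_k\,g(r),\qquad
g(r)=\int\frac{d^2k}{(2\pi)^2}\,e^{i\mathbf k\cdot\mathbf r}\,\frac{S(t)}{t^2}, \tag{6}
$$

with $t=k^2+\kappa^2$. Since $\rho$ is bounded, Parseval's theorem gives $\int d^2k\,S<\infty$. Hence $g$ is twice continuously differentiable.

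The eigenvalues of $G$ along and across $\mathbf r$ are $G_\parallel=-g''$ and $G_\perp=-g'/r$. We define

$$
f=G_\perp+G_\parallel,\qquad h=G_\perp-G_\parallel,\qquad p=h/f .
$$

These are the unpolarized and linearly polarized photon distributions in position space, and their ratio. Note that $h(0)=0$.

For $m=0$, $\Gamma$ is a reflection. Inserting $G=\tfrac12f-\tfrac12h\,(2\hat{\mathbf r}\hat{\mathbf r}^T-1)$ into Eq. (3) gives

$$
X_{\rm all}=\mathcal N D\,\bar\sigma\,(f_1f_2-\lambda\,h_1h_2),\qquad \lambda=\frac{\sin^2\theta\,\cos4\phi}{1+\cos^2\theta}. \tag{7}
$$

For any $m$, the matrices $G$ and $\Gamma$ are diagonal together when $\phi=\pi/2$. At $y=0$ this gives

$$
X_{\rm all}=\mathcal N D f^2\Big[u-\tfrac14(1-p)^2-\tfrac14(1+p)^2(2\mu u-1)^2\Big]. \tag{8}
$$

This orientation involves only the component of $\mathbf P$ normal to the lepton plane, which is the component measured by the acoplanarity.

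### 3.2 Events with Hadronic Overlap

We next show that a class with a finite cross section $\Sigma=\langle\int d^2b\,w\rangle$ loses its dependence on the photon energies as $\gamma\to\infty$.

Let $\kappa_1$ and $\kappa_2$ be fixed multiples of a scale $\kappa$ with $\kappa R$ small, and let $r\le2R$. Write

$$
\ell=\ln\frac1{\kappa R},\qquad \varepsilon=(\kappa R\,\ell)^2,\qquad \bar x=|\mathbf x|+R .
$$

A superscript 0 denotes the value at $\kappa=0$, where the fields are real. Constants $c$ depend only on $R^3\sup\rho$, on $\theta$, and on the fixed multiples.

The Bessel function in Eq. (1) satisfies $0\le zK_1(z)\le1$ and $1-zK_1(z)\le cz^2[1+\ln_+(1/z)]$. We use these together with $|\kappa\xi_3|\le\kappa R$ and $d\le\bar x$. Since $d\,[1+\ln_+(1/\kappa d)]$ increases with $d$, we obtain

$$
|\mathbf E|\le\frac c{\bar x},\qquad |\mathrm{Im}\,\mathbf E|\le\frac{c\kappa R}{\bar x},\qquad |\mathrm{Re}\,\mathbf E-\mathbf E^0|\le c\kappa^2\ell\,\bar x .
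$$

A shift by $\mathbf r$ changes $\bar x$ by at most a factor of three. Therefore

$$
|a|\le\frac c{\bar x^2},\qquad |\mathrm{Im}\,a|\le\frac{c\kappa R}{\bar x^2},\qquad |\mathrm{Re}\,a-a^0|\le c\min\Big(\kappa^2\ell,\frac1{\bar x^2}\Big). \tag{9}
$$

Because $\mathcal H$ is real, $I-I^0$ is a linear combination of integrals of components of

$$
(\mathrm{Re}\,a_1-a_1^0)\,\mathrm{Re}\,a_2+a_1^0\,(\mathrm{Re}\,a_2-a_2^0)-\mathrm{Im}\,a_1\,\mathrm{Im}\,a_2 .
$$

The bounds in Eq. (9) decrease radially. By the Hardy-Littlewood rearrangement inequality, their overlap is largest at $\mathbf b=0$. The first two terms thus contribute at most

$$
c\kappa^2\ell\int_{|\mathbf x|<1/\kappa}\frac{d^2x}{\bar x^2}+c\int_{|\mathbf x|>1/\kappa}\frac{d^2x}{\bar x^4}\le c\kappa^2\ell^2, \tag{10}
$$

and the third contributes at most $c\kappa^2$. These estimates are uniform in $\mathbf b$ and in the configurations, so

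$$
\Big|\Big\langle\int d^2b\;w\,(I-I^0)\Big\rangle\Big|\le c\,\frac{\Sigma}{R^2}\,\varepsilon . \tag{11}
$$

Collisions with hadronic overlap form such a class. No Glauber model is needed for this conclusion.

## 4 Photon Polarization

### 4.1 Relation between the Two Photon Distributions

The field of every configuration is a gradient, so $f$ and $h$ derive from the single function $g$. From their definitions,

$$
h=-r\,G_\perp',\qquad f=2G_\perp-h,\qquad G_\perp(r)=\frac1{r^2}\int_0^r ds\,s\,f(s). \tag{12}
$$

The ratio $p$ therefore fixes the logarithmic derivative of $G_\perp$. This is what allows a ratio of cross sections to determine the field.

### 4.2 Separations Larger than the Nucleus

Write $S(t)=1-r_c^2t/3+t^2\Theta(t)$. By Eq. (2), $\Theta$ is entire and is bounded by a constant times $e^{2R|\mathrm{Im}\sqrt t|}$. For complex $\mathbf k$ one has $|\mathrm{Im}\sqrt{k^2+\kappa^2}|\le|\mathrm{Im}\,\mathbf k|$. For real $\mathbf k$, $\Theta$ falls as $1/k^2$ and is square integrable.

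By the Paley-Wiener theorem, the Fourier transform of $\Theta$ vanishes for $r>2R$. The remaining two terms of $S/t^2$ give, with $z=\kappa r$,

$$
4\pi g^{\rm out}=\frac r\kappa K_1(z)-\frac23r_c^2K_0(z),
$$

and $g=g^{\rm out}$ for $r\ge2R$. Setting $\delta=\tfrac23\kappa^2r_c^2$ and differentiating, we find

$$
4\pi G_\perp^{\rm out}=K_0-\frac{\delta K_1}{z},\qquad 4\pi h^{\rm out}=zK_1-\delta K_2,\qquad 4\pi f^{\rm out}=2K_0-zK_1+\delta K_0 . \tag{13}
$$

These expressions are exact. Beyond $2R$, the nucleus enters only through $r_c$.

### 4.3 Signs

Assume now that $\kappa R\le3/8$. For $R=9$ fm and $y=0$, this allows $W$ up to about 1.7 GeV at top RHIC energy and 44 GeV at the LHC.

From Eqs. (2) and (6),

$$
f(r)=\frac1{4\pi}\int d^3s\;n(s)\cos(\kappa s_3)\,\big[2K_0(z)-zK_1(z)\big]_{z=\kappa|\mathbf r-\mathbf s_\perp|}. \tag{14}
$$

The cosine is positive, since $\kappa|s_3|\le3/4$. The bracket has derivative $zK_0-2K_1$, which is negative for $z\le2$. At $z=3/2$ the bracket equals $0.4276-0.4161>0$, so it is positive on $(0,3/2]$.

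For $r\le2R$ we have $z\le4\kappa R\le3/2$, and hence $f>0$. Equation (13) extends this to $r\le3/(2\kappa)$. Equation (12) then gives $G_\perp>0$. Thus

$$
f>0,\qquad 1+p=2G_\perp/f>0\qquad\text{for }r\le3/(2\kappa). \tag{15}
$$

We also have $h>0$ for $2R\le r\le3/(2\kappa)$. In that range $\delta\le z^2/6$, while $z^2K_2=z^2K_0+2zK_1\le\tfrac72zK_1$.

### 4.4 The High-Energy Limit

At small $z$ the bracket in Eq. (14) is $2\ln(2/z)-2\gamma_E-1+O(z^2\ln z)$. For $r\le2R$ it follows that

$$
2\pi f=L+\Phi(r)+O(\kappa^2R^2\ell),\qquad 2\pi h=\eta(r)+O(\kappa^2R^2\ell), \tag{16}
$$

where

$$
L=\ln\frac2{\kappa R}-\gamma_E-\frac12,\qquad
\Phi(r)=-\int d^3s\;n(s)\ln\frac{|\mathbf r-\mathbf s_\perp|}R,
$$

$$
\eta(r)=\frac2{r^2}\int_0^rds\,s\,\Phi(s)-\Phi(r).
$$

The expression for $\eta$ follows from Eq. (12). The photon energy appears only in $L$, and the nuclear structure only in $\Phi$.

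## 5 Mapping the Electromagnetic Fields

The inversions rest on three facts established above:

- Radiation is unchanged by a rotation of the lepton axis about $\mathbf r$, and by a boost along the beam. The production rate changes under both.
- The polarization ratio $p$ gives a first-order differential equation for the field correlator.
- At high beam energy, the contribution of overlapping collisions does not depend on the photon energies.

### 5.1 Photon Polarization and Lepton Angles

Consider the sum of all event classes at $y=0$, with $\kappa R\le3/8$. Assume that all classes share one $D$ obeying (D1) and (D2). This excludes medium effects, to which we return in Sec. 5.4.

The observable is the average over the pairs in one angular bin,

$$
\chi(\mathbf r)=\overline{\cos(\mathbf P\cdot\mathbf r)}=X_{\rm all}(\mathbf r)/X_{\rm all}(0).
$$

The luminosity cancels in $\chi$, as does any efficiency that is independent of $\mathbf P$ and of the event class. Write $\Lambda=Df^2/f(0)^2$.

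*Massive leptons.* At $\phi=\pi/2$, property (D2) makes $\Lambda$ independent of $\theta$. Equation (8) then shows that $\bar\sigma\chi=A_0+A_1u+A_2u^2$, with

$$
A_1=\Lambda\,[1+\mu(1+p)^2],\qquad A_2=-\Lambda\,\mu^2(1+p)^2 .
$$

Three values of $\cos^2\theta$ determine the coefficients. Equation (15) selects the root:

$$
1+p=\sqrt{\frac{-A_2}{\mu^2A_1+\mu A_2}} . \tag{17}
$$

*Light leptons.* Equation (17) is poorly conditioned for $\mu\ll1$. In the massless limit, Eq. (7) gives $\chi=\Lambda(1-\lambda p^2)$. Choose two orientations with equal $|\sin\theta\cos\phi|$ and different $\lambda$. Then

$$
p^2=\frac{\chi_2-\chi_1}{\lambda_1\chi_2-\lambda_2\chi_1}. \tag{18}
$$

One choice is the acoplanarity at two values of $\cos^2\theta$. Another is $(\theta,\phi)=(90^\circ,45^\circ)$ and $(45^\circ,0)$, for which $\lambda=-1$ and $1/3$.

We showed that $p(2R)>0$. Hence $p$ is the positive root, provided $p^2$ has no zero in $(0,2R)$. This proviso can be checked on the data.

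*Reconstruction.* Solving $p=h^{\rm out}/f^{\rm out}$ for $\delta$ gives the charge radius:

$$
\boxed{\;r_c^2=\frac3{2\kappa^2}\;\frac{(1+p)\,zK_1(z)-2p\,K_0(z)}{K_2(z)+p\,K_0(z)}\;}\tag{19}
$$

This holds at every $r$ from $2R$ to $3/(2\kappa)$. The denominator is positive because $p>-1$ and $K_2>K_0$.

With $r_c$ known, Eq. (13) fixes $G_\perp(2R)$, including its normalization. Equation (12) can be written as $-rG_\perp'/G_\perp=2p/(1+p)$, which integrates to

$$
\boxed{\;G_\perp(r)=G_\perp^{\rm out}(2R)\,\exp\int_r^{2R}\frac{ds}s\,\frac{2p(s)}{1+p(s)}\;}\tag{20}
$$

Finally, $\Theta=2\pi\int_0^{2R}dr\,rJ_0(kr)\,(g-g^{\rm out})$. We integrate by parts once. The boundary terms vanish, and

$$
\boxed{\;S(t)=1-\frac{r_c^2t}3+\frac{2\pi t^2}k\int_0^{2R}dr\,r^2J_1(kr)\big[G_\perp-G_\perp^{\rm out}\big]\;}\tag{21}
$$

Both sides are entire in $t=k^2+\kappa^2$, so Eq. (21) holds for all $t$, including $t<\kappa^2$.

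**Result 1.** *Under the assumptions of this subsection, the normalized pair distributions at a single mass determine $S$ uniquely, through Eqs. (17)–(21). They also determine the radiative factor, $D=\Lambda f(0)^2/f^2$.*

The reconstruction takes no derivative of the data. Suppose $p$ has an error of at most $\Delta p$ on $[0,2R]$. To first order, Eqs. (19) and (20) give

$$
|\Delta G_\perp|\le C\,\Delta p\,[1+\ln(2R/r)] .
$$

The logarithm is integrable in Eq. (21), and $|J_1(kr)/k|\le r/2$. Hence $|\Delta S|\le C'\,\Delta p\,(1+tR^2)^2$ for real $k$, with $C'$ independent of $k$. Errors grow only polynomially with the momentum transfer.

### 5.2 Rapidity and Invariant Mass

Now use only UPCs, summed over neutron classes, so that $w=1-w_{\rm had}$. We take $m=0$, fix $\theta$ and $\mathbf r$ with $r\le2R$, and assume only (D1). The dependence of $D$ on $W$ and on the angles is arbitrary.

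Equation (4) is linear in $w$. We apply Eqs. (7) and (16) to the term with $w=1$, and Eq. (11) to the term with $w_{\rm had}$. Let $L$ be evaluated at $\kappa=W/2\gamma$, so that the two photons have $L\mp y$. Then

$$
X_{\rm UPC}(W,y)=\frac{\mathcal N\bar\sigma D}{4\pi^2}\Big[(L+\Phi)^2-y^2-\lambda\eta^2-V+O(\varepsilon)\Big], \tag{22}
$$

where

$$
V(\mathbf r)=\frac{4\pi^2}{\bar\sigma}\Big\langle\int d^2b\;w_{\rm had}\,I^0\Big\rangle
$$

is unknown but independent of $W$ and $y$. The split of $w$ is purely algebraic. Equation (22) therefore assumes nothing about what happens to pairs in a hadronic collision.

The rapidity enters only through $-y^2$. For any fixed $y\ne0$,

$$
B(\mathbf r;W)\equiv\frac{X_{\rm UPC}(W,0)-X_{\rm UPC}(W,y)}{y^2}=\frac{\mathcal N\bar\sigma D}{4\pi^2}\,[1+O(\varepsilon)]. \tag{23}
$$

The difference of two rapidity bins thus isolates the radiation, and $D(\mathbf r)=B(\mathbf r)/B(0)$ to this accuracy.

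The bracket in Eq. (22) is of order $\ell^2$. Dividing by $B$ therefore gives

$$
Y(\mathbf r;W)\equiv\frac{X_{\rm UPC}(W,0)}{B}=(L+\Phi)^2-\lambda\eta^2-V+O(\varepsilon\ell^2). \tag{24}
$$

Changing the mass to $We^{\Delta}$ replaces $L$ by $L-\Delta$. Subtracting the two values of $Y$ removes both $V$ and $\eta$:

$$
\boxed{\;\Phi(r)=\frac{Y(\mathbf r;W)-Y(\mathbf r;We^\Delta)}{2\Delta}-L+\frac\Delta2+O(\varepsilon\ell^2)\;}\tag{25}
$$

By its definition, $\Phi$ obeys $-\nabla^2\Phi=2\pi\int ds_3\,n$, and $\Phi=-\ln(r/R)$ for $r\ge2R$. Taking the Fourier transform of the Laplacian of $\Phi+\ln(r/R)$ gives

$$
S(k^2)=1+k^2\int_0^{2R}dr\,rJ_0(kr)\Big[\Phi+\ln\frac rR\Big],\qquad
r_c^2=-3\int_0^{2R}dr\,r\Big[\Phi+\ln\frac rR\Big]. \tag{26}
$$

**Result 2.** *Four UPC spectra, at two masses and two rapidities, determine $S$ through Eqs. (23)–(26). At fixed $k$ the error is $O(\kappa^2R^2\ln^4\kappa R)$. The constant depends on the bins, on $R^3\sup\rho$ and on $\Sigma_{\rm had}/R^2$, but not on $D$ or on the shape of $w_{\rm had}$.*

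The right side of Eq. (25) must be independent of $\theta$, $\phi$ and the chosen bins. It must also equal $-\ln2$ at $r=2R$. These conditions test the size of the neglected terms.

### 5.3 The Field Distribution

For a rigid spherical nucleus, which is the case considered in Refs. [1–3], $S=F^2$. Two entire functions with the same square agree up to an overall sign, and $F(0)=1$. Hence $S$ fixes $F$, including its sign beyond each diffraction zero, and so it fixes $\rho$.

Let $Q(s)$ be the fraction of the charge within radius $s$. At position $\mathbf X$ and time $\tau$, the fields of an ion with velocity $\mathbf v$ are

$$
\boldsymbol{\mathcal E}=\frac{Ze\gamma\,Q(s)}{4\pi s^3}\,(\mathbf X-\mathbf v\tau),\qquad
\boldsymbol{\mathcal B}=\mathbf v\times\boldsymbol{\mathcal E},\qquad s^2=X_\perp^2+\gamma^2(X_3-v\tau)^2 . \tag{27}
$$

This is the map sought in Ref. [1], obtained without a parametrization.

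For deformed or fluctuating nuclei there is no single field to map. In that case $S$ gives the position-integrated two-point function of the field, Eq. (6), at every frequency. It includes the contribution of event-by-event fluctuations, which a smooth profile omits. It does not separate that contribution from the mean field.

### 5.4 Final State and Medium Effects

Reference [1] emphasized that the UPC spectrum is the wrong baseline for hadronic collisions, because the initial momentum distribution depends on the impact parameter. The correct baseline can nevertheless be built from UPC data.

Equation (25) gives $\Phi$, and hence $\eta$. Equation (24) can then be solved for $V$. By Eqs. (4) and (11), the vacuum prediction for the sum of all hadronic classes at $y=0$ is

$$
X_{\rm had}^{\rm vac}(\mathbf r)=B\,\Big[(L+\Phi)^2-\lambda\eta^2-Y+O(\varepsilon\ell^3)\Big]. \tag{28}
$$

Every quantity on the right is kinematic or is measured in UPCs, and radiation is already included. A departure from Eq. (28) beyond the neglected terms would indicate a medium effect, or a failure of the external-field approximation in overlapping collisions. A baseline for one centrality class still requires the $w$ of that class.

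Result 1 offers a separate test that needs no high-energy limit. If its assumptions hold, Eq. (19) must return the same radius at every allowed $r$.

## 6 Future Opportunities

These results establish what the pair distribution determines, and give the formulas that extract it. They have not been applied to data. Neither applies directly to the neutron-tagged sample of Ref. [2]. Result 1 needs all event classes with backgrounds subtracted, and Result 2 needs untagged UPCs. In both, the moments must cover the full range of $\mathbf P$, and detector smearing must be unfolded unless it shares the symmetry assumed for $D$.

Removing the models has a statistical cost, and we do not claim a smaller statistical error than a two-parameter fit. As an illustration, take $\kappa=3$ MeV, $r=18$ fm and $r_c=5.4$ fm. Equation (13) gives $p\simeq0.41$ and $dp^2/d\ln r_c\simeq-0.1$. With $N$ pairs in each of two bins, Eq. (18) has an error of about $\sqrt{2/N}/(\Lambda|\lambda_1-\lambda_2|)$. If $\Lambda|\lambda_1-\lambda_2|\sim0.1$, a 1% radius from this single separation needs of order $10^8$ pairs.

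Result 2 is asymptotic and is best suited to low masses at the LHC. For $W=1$ GeV and $R=9$ fm, one has $(\kappa R)^2\ell^4\simeq0.04$. We have not evaluated the constant multiplying this factor, which grows with the rapidity and mass lever arms.

Several effects lie outside the framework: power corrections in transverse momentum, hard $O(\alpha_{em})$ corrections to Eq. (3), radiative migration between bins, and Coulomb corrections. The last two can be sizable [11]. In the model of Ref. [11], Coulomb exchange multiplies each photon amplitude by a scalar function. This preserves Eq. (12) but changes the exterior solution, Eq. (13). Extending the inversion to that case is a natural next step.

In summary, within the standard external-field description the Breit-Wheeler process determines the fields of the colliding ions without a nuclear profile, an impact parameter model or a calculated Sudakov factor. The lepton angles give an exact inversion. The dependence on rapidity and mass gives a second inversion from UPCs alone, together with a vacuum baseline for hadronic collisions.
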